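\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Dg}{\mathfrak{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A Variance Proof of the Criterion for Spectral Symmetry]{A Variance Proof of the Coloring Criterion for the Spectral Symmetry of Nonnegative Tensors and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 15A18, 05C65; Secondary 13P15, 05C15}
\keywords{Tensor, hypergraph, spectral symmetry, coloring, variance}

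\begin{abstract}
Let $\A$ be a symmetric weakly irreducible nonnegative tensor of order $m$.
A theorem of Fan, Huang, Bao, Zhuan-Sun and Li says that the spectrum of $\A$ is invariant under rotation by $2\pi/\ell$ exactly when $\A$ is $(m,\ell)$-colorable.
We give a short proof that assumes no Perron--Frobenius theory.
After division by a positive eigenvector, each eigenvalue equation says that a certain number is a weighted mean.
For an eigenvalue of maximum modulus, the AM--GM inequality forces all the corresponding variances to vanish, and this gives the coloring.
The same inequality determines all eigenvectors of such eigenvalues, as well as the cyclic index.
\end{abstract}

\maketitle

\section{Introduction}
Let $m\ge 2$ and $[n]=\{1,\ldots,n\}$.
By a \emph{tensor} of order $m$ and dimension $n$ we mean a family $\A=(a_{i_1\ldots i_m})$ of real numbers indexed by $[n]^m$.
We write $\Spec(\A)$ for the multiset of its eigenvalues and $\rho(\A)$ for their largest modulus.

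For $m=2$ a tensor is a matrix, and a classical consequence of the Perron--Frobenius theorem is that a connected graph is bipartite exactly when its adjacency spectrum is symmetric about the origin.
Perron--Frobenius theory was extended to tensors by Chang, Pearson and Zhang \cite{CPZ}, Friedland, Gaubert and Han \cite{FGH}, and Yang and Yang \cite{YY}.
In higher order, the two sides of the equivalence for graphs take the following form.

\begin{definition}[\cite{FHBZL}]
For a positive integer $\ell$, a tensor $\A$ is \emph{spectral $\ell$-symmetric} if $\Spec(\A)=e^{2\pi\ii/\ell}\Spec(\A)$ as multisets.
The largest such $\ell$ is the \emph{cyclic index} $c(\A)$.
\end{definition}

\begin{definition}[\cite{FHBZL}]
A tensor $\A$ of order $m$ and dimension $n$ is \emph{$(m,\ell)$-colorable} if $\ell\mid m$ and some map $\phi:[n]\to[m]$, called an \emph{$(m,\ell)$-coloring}, satisfies
\begin{equation}\label{col}
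\phi(i_1)+\cdots+\phi(i_m)\equiv \frac{m}{\ell} \pmod m \quad\text{whenever } a_{i_1\ldots i_m}\ne0.
\end{equation}
\end{definition}

Fan, Huang, Bao, Zhuan-Sun and Li \cite[Theorems 3.12 and 3.13]{FHBZL} proved that the two properties are equivalent for symmetric weakly irreducible nonnegative tensors, and hence for connected uniform hypergraphs.
The case $\ell=2$ is due to Nikiforov \cite{Ni}.

The proofs in \cite{Ni,FHBZL}, and the later treatment by Fan, Bao and Huang \cite{FBH}, obtain the coloring from a Wielandt-type theorem of Yang and Yang \cite{YY}, which is reached in three stages.
First, the nonlinear Perron--Frobenius theorem of \cite{FGH} provides a positive eigenvector for $\rho(\A)$.
Second, a maximum principle shows that if $y$ is an eigenvector for an eigenvalue of modulus $\rho(\A)$, then $|y|$ is a multiple of this vector, so that $y$ has no zero entry.
Third, the equality case of the triangle inequality turns the arguments of the entries of $y$ into a diagonal similarity.
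The same passage from moduli to arguments occurs in the recent work of Zheng \cite{Zh}.
For the converse direction one invokes Shao's theorem \cite{Shao} that diagonal similarity preserves the spectrum.

In this paper we replace the theorem of Yang and Yang by a single inequality, Lemma \ref{var}.
It treats moduli and arguments together, and we need not know beforehand that $y$ has no zero entry.
Its only input is some positive eigenvector, which calculus provides.
We need neither the uniqueness of that vector nor the fact that its eigenvalue is $\rho(\A)$; both turn out to follow from the inequality.
The only theorem quoted in the proof is the one defining the resultant, on which the definition of $\Spec(\A)$ rests.

We have not seen Lemma \ref{var} in the literature, but its ingredients are known.
It is modeled on the classical fact that a stationary Markov chain with $Pf=\zeta f$ and $|\zeta|=1$ satisfies $\mathbb{E}|f(X_1)-\zeta f(X_0)|^2=0$.
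Up to normalization, its weights are the entries of the stochastic tensors in \cite{YY} and of the weighted incidence matrices of Lu and Man \cite{LM}, who combine them with the AM--GM inequality to bound the spectral radius.
Lemma \ref{pos} is a shortened form of an argument of Cooper and Dutle \cite{CD}.
The use of symmetry and connectivity in Corollary \ref{nec} follows \cite{FHBZL}.
Lemma \ref{suf} is a special case of Shao's theorem, which we prove by the standard device of comparing irreducible polynomials, also used in \cite{CD}.

Section 2 fixes notation and constructs the positive eigenvector, and Section 3 proves the theorem.
In Section 4 we recover two further results of \cite{FHBZL}: the group of eigenvectors in the symmetric case, and the existence of $m$-uniform hypergraphs whose cyclic index is any prescribed divisor of $m$.

\section{Preliminaries}
\subsection{Notions}
Let $\A$ be a tensor of order $m$ and dimension $n$.
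The letter $\al$ always denotes a tuple $(i_1,\ldots,i_m)\in[n]^m$, and $x^\al=x_{i_1}\cdots x_{i_m}$ for $x\in\mathbb{C}^n$.
Put
\[
E=\{\al: a_\al\ne0\},\qquad E_i=\{\al\in E: i_1=i\},
\]
and
\[
\A x^m=\sum_{\al\in E}a_\al x^\al,\qquad
(\A x^{m-1})_i=\sum_{\al\in E_i}a_\al x_{i_2}\cdots x_{i_m},\qquad
(x^{[m-1]})_i=x_i^{m-1}.
\]
If $\A y^{m-1}=\la y^{[m-1]}$ with $\la\in\mathbb{C}$ and $0\ne y\in\mathbb{C}^n$, then $\la$ is an \emph{eigenvalue} of $\A$ with \emph{eigenvector} $y$ \cite{Lim,Qi}.
Multiplying the $i$-th equation by $y_i$ gives
\begin{equation}\label{eig}
\sum_{\al\in E_i}a_\al y^\al=\la y_i^m,\qquad i\in[n].
\end{equation}

We call $\A$ \emph{symmetric} if permuting $\al$ never changes $a_\al$.
We call it \emph{weakly irreducible} if the digraph on $[n]$ with arcs $(i_1,i_k)$, for $\al\in E$ and $2\le k\le m$, is strongly connected.
This property will be used through the following immediate consequence.
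\begin{itemize}
\item[(C)] A function on $[n]$ that is constant on $\{i_1,\ldots,i_m\}$ for each $\al\in E$ is constant.
\end{itemize}

The \emph{adjacency tensor} of an $m$-uniform hypergraph $G$ on $[n]$ has $a_\al=1/(m-1)!$ if $\{i_1,\ldots,i_m\}$ is an edge, and $a_\al=0$ otherwise.
It is symmetric and nonnegative, and it is weakly irreducible exactly when $G$ is connected.
The spectral symmetry, the $(m,\ell)$-colorings and the cyclic index $c(G)$ of $G$ are those of this tensor.

\subsection{Characteristic polynomial of tensors}
Let $W$ be the vector space of systems $F=(F_1,\ldots,F_n)$ of complex forms of degree $m-1$ in the variables $v=(v_1,\ldots,v_n)$.

\begin{theorem}[{\cite[Chapter 3, Theorems 2.3 and 3.1]{CLO}}]\label{res}
There is a polynomial $\Res$ on $W$, irreducible over $\mathbb{C}$ and homogeneous of degree $N=n(m-1)^{n-1}$, such that $\Res(v^{[m-1]})=1$, and $\Res(F)=0$ if and only if $F$ has a zero in $\mathbb{C}^n\setminus\{0\}$.
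\end{theorem}

The \emph{characteristic polynomial} of $\A$ is $\varphi_\A(\la)=\Res(\la v^{[m-1]}-\A v^{m-1})$.
Its roots are the eigenvalues of $\A$, and $\Spec(\A)$ lists them with their multiplicities as roots.

\subsection{Positive eigenvectors of nonnegative tensors}

\begin{lemma}\label{pos}
A nonzero symmetric weakly irreducible nonnegative tensor $\A$ has an eigenvalue $\mu>0$ with a positive eigenvector $x$.
\end{lemma}

\begin{proof}
Let $\mu>0$ be the maximum of $\A v^m$ over $v\ge0$ with $\sum_i v_i^m=1$, attained at $x$.
Then $g(v)=\mu\sum_i v_i^m-\A v^m$ is nonnegative for all $v\ge0$, and $g(x)=0$.

Suppose that $Z=\{i:x_i=0\}$ is nonempty.
As $Z\ne[n]$, by (C) some $\al\in E$ has exactly $k$ of its $m$ indices in $Z$, where $0<k<m$.
Form $v$ by replacing the zero entries of $x$ with $\varepsilon>0$.
No term of $\A x^m$ decreases, and the term of $\al$ grows from $0$ to $b\varepsilon^k$ for a constant $b>0$.
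Thus $g(v)\le\mu|Z|\varepsilon^m-b\varepsilon^k<0$ for small $\varepsilon$, a contradiction.

So $x$ is positive, and hence $\nabla g(x)=0$.
Since $\A$ is symmetric, $\nabla g(x)=m(\mu x^{[m-1]}-\A x^{m-1})$.
\end{proof}

\section{Structure of symmetric nonnegative tensors}
We begin with the inequality, and then derive the two directions of the theorem.

\begin{lemma}\label{var}
Let $\A$ be a symmetric nonnegative tensor with a positive eigenvector $x$ for an eigenvalue $\mu>0$.
Let $y$ be an eigenvector for an eigenvalue $\zeta\mu$, where $\zeta\in\mathbb{C}$.
Put $z_i=y_i/x_i$ and $w_\al=a_\al x^\al$.
Then
\begin{equation}\label{key}
\sum_{\al\in E}w_\al\,\bigl|z^\al-\zeta z_{i_1}^m\bigr|^2\le\bigl(1-|\zeta|^2\bigr)\sum_{\al\in E}w_\al|z_{i_1}|^{2m}.
\end{equation}
\end{lemma}

\begin{proof}
The equations (\ref{eig}) for $x$ and for $y$ read
\[
\sum_{\al\in E_i}w_\al=\mu x_i^m,\qquad \sum_{\al\in E_i}w_\al z^\al=\mu x_i^m\cdot\zeta z_i^m.
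\]
So $\zeta z_i^m$ is the mean of the numbers $z^\al$, $\al\in E_i$, with weights $w_\al$.
A variance is the mean squared modulus minus the squared modulus of the mean.
Applying this on each $E_i$ and summing over $i$, we find that the left side of (\ref{key}) equals
\[
\sum_{\al\in E}w_\al|z^\al|^2-|\zeta|^2\sum_{\al\in E}w_\al|z_{i_1}|^{2m}.
\]
By the AM--GM inequality, and because permuting $\al$ does not change $w_\al$,
\begin{equation}\label{amgm}
\sum_{\al\in E}w_\al|z^\al|^2
\le\sum_{\al\in E}w_\al\,\frac{|z_{i_1}|^{2m}+\cdots+|z_{i_m}|^{2m}}{m}
=\sum_{\al\in E}w_\al|z_{i_1}|^{2m}.
\end{equation}
This proves (\ref{key}).
\end{proof}

\begin{coro}\label{nec}
In Lemma \ref{var}, suppose that $\A$ is weakly irreducible and $|\zeta|=1$.
Then $y$ can be scaled so that $z_1=1$ and
\begin{equation}\label{mult}
z_i^m=1\ \text{ for all } i\in[n],\qquad z^\al=\zeta\ \text{ for all }\al\in E.
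\end{equation}
\end{coro}

\begin{proof}
The right side of (\ref{key}) is zero, so $z^\al=\zeta z_{i_1}^m$ for all $\al\in E$.
Permuting $\al$ gives $z_{i_1}^m=\cdots=z_{i_m}^m$.
By (C) all the $z_i^m$ are equal, and they are nonzero because $y\ne0$.
Now divide $y$ by $z_1$.
\end{proof}

\begin{lemma}\label{suf}
Let $\A$ be any tensor and let $|\zeta|=1$.
If (\ref{mult}) has a solution $z$, then $\Spec(\A)=\zeta\Spec(\A)$.
\end{lemma}

\begin{proof}
Define an invertible linear map $T:W\to W$ by
\[
(TF)_i(v)=z_iF_i(z_1v_1,\ldots,z_nv_n).
\]
By (\ref{mult}), $T$ fixes $v^{[m-1]}$ and multiplies $\A v^{m-1}$ by $\zeta$.
A system $F$ has a nontrivial zero if and only if $TF$ has one.
So the irreducible polynomials $\Res\circ T$ and $\Res$ have the same zeros, and are therefore proportional.
Both take the value $1$ at $v^{[m-1]}$, so they are equal.
Hence
\[
\varphi_\A(\zeta\la)=\Res\bigl(T(\zeta\la v^{[m-1]}-\A v^{m-1})\bigr)
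=\Res\bigl(\zeta\la v^{[m-1]}-\zeta\A v^{m-1}\bigr)=\zeta^N\varphi_\A(\la).\qedhere
\]
\end{proof}

\begin{theorem}[\cite{FHBZL}]\label{main}
For a nonzero symmetric weakly irreducible nonnegative tensor $\A$ of order $m$ and a positive integer $\ell$, spectral $\ell$-symmetry is equivalent to $(m,\ell)$-colorability.
In particular, it implies $\ell\mid m$.
\end{theorem}

\begin{proof}
Let $\zeta=e^{2\pi\ii/\ell}$.
Under the substitution $z_i=e^{2\pi\ii\phi(i)/m}$ with $\phi(i)\in[m]$, the equation $z^\al=\zeta$ becomes $\phi(i_1)+\cdots+\phi(i_m)-m/\ell\in m\mathbb{Z}$, which forces $\ell\mid m$.
As $E\ne\emptyset$, it follows that $\A$ is $(m,\ell)$-colorable if and only if (\ref{mult}) has a solution.

If there is a solution, then $\A$ is spectral $\ell$-symmetric by Lemma \ref{suf}.
Conversely, let $\A$ be spectral $\ell$-symmetric, and take $\mu$ and $x$ from Lemma \ref{pos}.
Then $\zeta\mu$ is an eigenvalue, and Corollary \ref{nec} gives a solution.
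\end{proof}

The word ``nonzero'' excludes only the zero tensor of dimension one, which trivially has both properties for every $\ell\mid m$.
For adjacency tensors, Theorem \ref{main} reads as follows.

\begin{theorem}[\cite{FHBZL}]\label{hyper}
A connected $m$-uniform hypergraph with at least one edge is spectral $\ell$-symmetric exactly when it is $(m,\ell)$-colorable.
\end{theorem}

\begin{remark}\label{nonsym}
The variance argument also works without symmetry.
Let $\A$ be weakly irreducible and nonnegative, with a positive eigenvector $x$ for an eigenvalue $\mu>0$; by \cite{FGH} these exist whenever $\A\ne0$.
Put $p_\al=a_\al x^\al/(\mu x_{i_1}^m)$.
The matrix with entries
\[
P_{ij}=\frac1m\sum_{\al\in E_i}p_\al\,\bigl|\{k\in[m]:i_k=j\}\bigr|
\]
is stochastic and irreducible, so $qP=q$ for some positive row vector $q$.
Take $w_\al=q_{i_1}p_\al$.
Then $\zeta z_i^m$ is still the weighted mean of the $z^\al$ over $E_i$, and the equality in (\ref{amgm}) follows from $qP=q$.
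So (\ref{key}) holds with these weights.
The proof of Corollary \ref{nec} then needs only that $E$ is closed under permutations.
Thus Theorem \ref{main} extends to tensors with symmetric support, the setting of \cite{FBH}.
\end{remark}

\section{Cyclic index of tensors and hypergraphs}
Let $\A$ be as in Theorem \ref{main}, and let $\mu$ and $x$ be as in Lemma \ref{pos}.
Let $\Dg$ be the set of vectors $z$ with $z_1=1$ that satisfy (\ref{mult}) for some $\zeta=\chi(z)$.
Under entrywise multiplication $\Dg$ is a finite abelian group of exponent dividing $m$, and $\chi$ is a homomorphism from $\Dg$ to the $m$-th roots of unity.
Let $\Dg^{(0)}$ be its kernel.

\begin{coro}[\cite{FHBZL,YY}]
With this notation, the following statements hold.
\begin{enumerate}
\item $\rho(\A)=\mu$.
\item Up to scalars, the eigenvectors for eigenvalues of modulus $\rho(\A)$ are precisely the vectors $(z_1x_1,\ldots,z_nx_n)$ with $z\in\Dg$, the eigenvalue being $\chi(z)\rho(\A)$.
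\item $\Dg/\Dg^{(0)}$ is cyclic of order $c(\A)$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Let $\zeta\mu$ be any eigenvalue.
The sum on the right of (\ref{key}) equals $\mu\sum_i x_i^m|z_i|^{2m}>0$, and the left side is nonnegative.
So $|\zeta|\le1$.

(2) Every such eigenvector has the stated form by Corollary \ref{nec}.
Conversely, a vector of this form satisfies (\ref{eig}) with $\la=\chi(z)\mu$ and has no zero entry, so it is an eigenvector.

(3) The quotient is isomorphic to the cyclic group $\chi(\Dg)$.
By Corollary \ref{nec} and Lemma \ref{suf}, $\A$ is spectral $\ell$-symmetric if and only if $e^{2\pi\ii/\ell}\in\chi(\Dg)$, that is, if and only if $\ell$ divides $|\chi(\Dg)|$.
\end{proof}

The next result was obtained in \cite{FHBZL} from generalized traces of power hypergraphs.
We use tight cycles instead; the case $m=\ell=3$ is an example in \cite{FHBZL}.

\begin{coro}[\cite{FHBZL}]
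Every positive divisor $\ell$ of $m$ is the cyclic index of some connected $m$-uniform hypergraph.
\end{coro}

\begin{proof}
Let $G$ have vertex set $\mathbb{Z}_{m+\ell}$ and edges $\{i,i+1,\ldots,i+m-1\}$ for all $i$.
Coloring the multiples of $\ell$ with $1$ and all other vertices with $m$ gives an $(m,\ell)$-coloring.

Now let $\phi$ be any $(m,k)$-coloring.
Comparing consecutive edges gives $\phi(i)=\phi(i+m)=\phi(i-\ell)$, so $\phi$ has period $\ell$.
Hence the sum of $\phi$ over an edge is a multiple of $m/\ell$.
By (\ref{col}), $m/\ell$ divides $m/k$, so $k\mid\ell$.
Theorem \ref{hyper} yields $c(G)=\ell$.
\end{proof}

\section{Conclusions}
A positive eigenvector turns the eigenvalue equations of a nonnegative tensor into averages.
On the circle $|\la|=\rho(\A)$ these averages have variance zero, so each equation splits into one monomial equation for every nonzero entry in it.
For a symmetric weakly irreducible tensor, the monomial equations are the coloring congruences written multiplicatively.
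This explains why the spectral symmetry of such a tensor depends only on the positions of its nonzero entries.

\begin{thebibliography}{99}

\bibitem{CPZ} K.-C. Chang, K. Pearson and T. Zhang, \emph{Perron--Frobenius theorem for nonnegative tensors}, Commun. Math. Sci. \textbf{6} (2008), 507--520.

\bibitem{CD} J. Cooper and A. Dutle, \emph{Spectra of uniform hypergraphs}, Linear Algebra Appl. \textbf{436} (2012), 3268--3292.

\bibitem{CLO} D. Cox, J. Little and D. O'Shea, \emph{Using Algebraic Geometry}, Graduate Texts in Mathematics 185, Springer, New York, 1998.

\bibitem{FBH} Y.-Z. Fan, Y.-H. Bao and T. Huang, \emph{Eigenvariety of nonnegative symmetric weakly irreducible tensors associated with spectral radius and its application to hypergraphs}, Linear Algebra Appl. \textbf{564} (2019), 72--94.

\bibitem{FHBZL} Y.-Z. Fan, T. Huang, Y.-H. Bao, C.-L. Zhuan-Sun and Y.-P. Li, \emph{The spectral symmetry of weakly irreducible nonnegative tensors and connected hypergraphs}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2213--2233; arXiv:1704.08799.

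\bibitem{FGH} S. Friedland, S. Gaubert and L. Han, \emph{Perron--Frobenius theorem for nonnegative multilinear forms and extensions}, Linear Algebra Appl. \textbf{438} (2013), 738--749.

\bibitem{Lim} L.-H. Lim, \emph{Singular values and eigenvalues of tensors: a variational approach}, Proc. IEEE International Workshop on Computational Advances in Multi-Sensor Adaptive Processing, 2005, 129--132.

\bibitem{LM} L. Lu and S. Man, \emph{Connected hypergraphs with small spectral radius}, Linear Algebra Appl. \textbf{509} (2016), 206--227.

\bibitem{Ni} V. Nikiforov, \emph{Hypergraphs and hypermatrices with symmetric spectrum}, Linear Algebra Appl. \textbf{519} (2017), 1--18.

\bibitem{Qi} L. Qi, \emph{Eigenvalues of a real supersymmetric tensor}, J. Symbolic Comput. \textbf{40} (2005), 1302--1324.

\bibitem{Shao} J.-Y. Shao, \emph{A general product of tensors with applications}, Linear Algebra Appl. \textbf{439} (2013), 2350--2366.

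\bibitem{YY} Y. Yang and Q. Yang, \emph{On some properties of nonnegative weakly irreducible tensors}, arXiv:1111.0713v2, 2011.

\bibitem{Zh} Y.-N. Zheng, \emph{On two conjectures in spectral hypergraph theory}, arXiv:2601.04514, 2026.

\end{thebibliography}

\end{document}
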